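\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ricci curvature of almost K\"ahler manifolds]{Rigidity and flexibility of almost K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a closed almost K\"ahler four-manifold with nonnegative Ricci curvature is either K\"ahler or symplectomorphic to a del Pezzo surface. Thus a closed symplectic four-manifold has a compatible metric with $\Ric>0$, or with $\Ric\geq0$, exactly when it has a K\"ahler one. Both equivalences fail in higher dimensions. We construct almost K\"ahler metrics with $\Ric>0$ on six-manifolds that are not homotopy equivalent to Fano manifolds, and on a ten-manifold containing a holomorphic sphere of negative Chern number that survives every symplectic deformation.
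\end{abstract}
\maketitle

\section{Introduction}

By Yau's theorem \cite{Yau}, a closed complex manifold carries a K\"ahler metric of positive Ricci curvature exactly when it is Fano. Riemannian metrics are much less constrained. For example, every rational surface has one with $\Ric>0$ \cite{SY} (see also \cite{Per}), although only ten diffeomorphism types of surfaces are Fano. This paper asks which behavior prevails for metrics compatible with a symplectic form.

For Einstein metrics with nonnegative scalar curvature, Sekigawa \cite{Sek} showed that compatibility already forces the metric to be K\"ahler. Extensions of his theorem impose further conditions on the curvature, such as $J$-invariance of the Ricci tensor \cite{Dra95,Dra99,Kir,AD03} or nonnegative biorthogonal curvature \cite{Kim}. Assuming only $\Ric\geq0$, Nguyen, Ning and Pusey-Nazzaro \cite{NNP} recently proved that the universal cover of a closed almost K\"ahler manifold is the product of $\C^r$ with a closed simply connected almost K\"ahler manifold. Our results concern this last factor.

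Throughout, manifolds are connected. An {\bf almost K\"ahler manifold} $(X,\omega,J,g)$ consists of a symplectic form, an almost complex structure and a metric related by $g=\omega(-,J-)$, and $g$ is then called {\bf compatible} with $\omega$. A {\bf symplectic del Pezzo surface} is a symplectic manifold symplectomorphic to a del Pezzo surface with a K\"ahler form.

Our first theorem settles the question in dimension four.

\begin{theorem}\label{thm:four}
Let $(X,\omega,J,g)$ be a closed almost K\"ahler four-manifold with $\Ric_g\geq0$. Then $J$ is integrable or $(X,\omega)$ is a symplectic del Pezzo surface.
\end{theorem}

\subsection{Rigidity in dimension four}
It was shown in \cite{NNP} that $J$ is integrable unless $X$ is diffeomorphic to a rational surface. The case of $\CP^2\#k\overline{\CP}{}^2$ with $k\geq9$ was left open in \cite[\S4.1]{NNP}. By Theorem~\ref{thm:four} and Lemma~\ref{lem:square} below, there is no almost K\"ahler metric with $\Ric\geq0$ when $k\geq10$, and all such metrics are K\"ahler when $k=9$. For $k=9$ they exist, by Yau's theorem applied to a rational elliptic surface.

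\begin{corollary}\label{cor:four}
For a closed symplectic four-manifold $(X,\omega)$ the following are equivalent:
\begin{enumerate}[(i),nosep]
\item some compatible metric has $\Ric>0$;
\item some compatible non-K\"ahler metric has $\Ric\geq0$;
\item $(X,\omega)$ is a symplectic del Pezzo surface.
\end{enumerate}
In particular, if some compatible metric has $\Ric\geq0$, then so does some compatible K\"ahler metric.
\end{corollary}

\subsection{Flexibility in higher dimensions}
For a fixed symplectic form, non-integrability always lowers the total scalar curvature. From dimension six on, however, it can raise the Ricci curvature along a holomorphic curve, by enough to overcome an obstruction coming from $c_1$.

\begin{theorem}\label{thm:six}
Let $X$ be a projective small resolution of a Fano threefold whose singularities are ordinary double points. Every K\"ahler form on $X$ admits a compatible metric with $\Ric>0$.

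This applies to the blowup of $\CP^3$ at $k$ general points, $2\leq k\leq7$, which is not homotopy equivalent to any Fano manifold.
\end{theorem}

These metrics are perturbations of K\"ahler metrics with $\Ric\geq0$. The next example cannot arise in that way.

\begin{theorem}\label{thm:ten}
Let $X$ be the $\CP^4$-bundle over $\CP^1$ that compactifies $\cO(-1)^{\oplus4}$, and let $C$ be the zero section, so that $c_1\cdot[C]=-2$. Some K\"ahler form on $X$ admits a compatible metric with $\Ric>0$ for which $C$ is $J$-holomorphic.
\end{theorem}

\begin{corollary}\label{cor:flex}
For every $n\geq3$ there is a closed almost K\"ahler $2n$-manifold with $\Ric>0$ that is not symplectic deformation equivalent to a K\"ahler manifold with $\Ric>0$. For $n\geq5$ there is one that is not symplectic deformation equivalent to a K\"ahler manifold with $\Ric\geq0$.
\end{corollary}

\begin{remark}
Nothing similar can happen along a hypersurface (Proposition~\ref{prop:divisor}), which explains the special role of dimension four. Our examples are all projective as symplectic manifolds, and we do not know whether $\Ric>0$ forces this. We also leave open the Goldberg conjecture for negative scalar curvature and the question in \cite{NNP} about entire curves on K3 surfaces.
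\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects curvature formulas and a lemma on zero sets. Section~\ref{sec:four} contains the proofs of Theorem~\ref{thm:four} and Corollary~\ref{cor:four}. Theorem~\ref{thm:six} is proved in Section~\ref{sec:six}, and Theorem~\ref{thm:ten} and Corollary~\ref{cor:flex} in Section~\ref{sec:ten}.

\section{Some almost K\"ahler preliminaries}\label{sec:prelim}

We write $\nabla$ for the Levi-Civita connection and $\Delta=\operatorname{div}\nabla$ on functions. Endomorphisms carry the Hilbert--Schmidt norm, and $|e^1\wedge e^2|=1$ for orthonormal covectors. Constants $c,M>0$ may change from line to line.

\subsection{The Hermitian Ricci form}
The connection $D=\nabla-\frac12J\nabla J$ is Hermitian. Its Ricci form $\rho$ is closed and represents $2\pi c_1$. Let $\Ric'$ be the $J$-invariant part of $\Ric$, let $\mathcal R$ be the curvature operator, and put $\phi(u,v)=\langle\nabla_{Ju}\omega,\nabla_v\omega\rangle$, which is a $(1,1)$-form. We use the classical identities
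\begin{equation}\label{eq:classical}
\nabla_{Ju}J=-J\nabla_uJ,\qquad
\rho=\mathcal R(\omega)-\tfrac12\phi,\qquad
\mathcal R(\omega)=\Ric'(J-,-)+\tfrac12\nabla^*\nabla\omega;
\end{equation}
see \cite{AD03}. Differentiating $J^TJ=1$ twice gives $(\nabla^*\nabla\omega)(v,Jv)=\sum_i|(\nabla_{e_i}J)v|^2$ for an orthonormal frame $e_i$. Hence
\begin{equation}\label{eq:q}
\rho(v,Jv)=\Ric'(v,v)+q(v),\qquad
q(v):=\tfrac12\sum_i|(\nabla_{e_i}J)v|^2-\tfrac14|\nabla_vJ|^2 .
\end{equation}

\begin{proposition}\label{prop:divisor}
The trace of $q$ over any complex hyperplane is nonnegative. Consequently, if $\dim_\R X=2n\geq4$ and $\Ric_g>0$, then $c_1\cdot[\omega]^{n-2}\cdot[Y]>0$ for every closed $J$-invariant submanifold $Y$ of real codimension two.
\end{proposition}

\begin{proof}
The full trace of $q$ is $\frac14|\nabla J|^2$. Each $A=\nabla_{e_i}J$ is skew and anticommutes with $J$, so the eigenspaces of $-A^2$ with positive eigenvalue are quaternionic. Thus $|Av|^2\leq\frac14|A|^2$ for a unit vector $v$, and $q(v)+q(Jv)\leq\frac14|\nabla J|^2$. This proves the first claim. The second follows by integrating $\rho\wedge\omega^{n-2}$ over $Y$.
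\end{proof}

\subsection{Zero sets}
The following is a standard consequence of unique continuation.

\begin{lemma}\label{lem:zeros}
Let $E$ be a Hermitian bundle with connection $D$ over an almost Hermitian manifold. If a smooth section $\sigma\not\equiv0$ satisfies $|D^{0,1}\sigma|\leq M|\sigma|$, then its zero set lies in a countable union of submanifolds of real codimension two.
\end{lemma}

\begin{proof}
On a $J$-holomorphic disk, $\sigma$ solves $\bar\partial\sigma+A\sigma=0$ with $A$ locally bounded. By the Carleman similarity principle \cite[Theorem 2.3.5]{MS}, it vanishes on the disk if it vanishes to infinite order at one point. Any two sufficiently close points lie on such a disk \cite{DI}. The set of zeros of infinite order is therefore open and closed, hence empty.

Let $p$ be a zero of order $d$. Choose complex-valued coordinates $z$ centered at $p$ with $J(p)=i$, and trivialize $E$. Then $\partial\sigma/\partial\bar z_j=O(|z|^d)$, so the degree $d$ Taylor polynomial of $\sigma$ is holomorphic. Hence some derivative of order $d-1$ of some component of $\sigma$ has a nonzero complex linear differential at $p$. Near $p$, the zero set of this derivative is a codimension two submanifold containing all zeros of $\sigma$ of order $d$. For each $d$, countably many such neighborhoods suffice.
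\end{proof}

\subsection{Deforming a compatible metric}
Let $(\omega,J_0,g_0)$ be K\"ahler and let $h$ be a $J_0$-anti-invariant symmetric two-tensor, also viewed as an endomorphism. Then $g_0e^h:=g_0(e^h-,-)$ is compatible with $\omega$, with almost complex structure $J_0e^h$. Both of our constructions rest on the following Kaluza--Klein computation; compare \cite[Chapter 9]{Besse}.

\begin{lemma}\label{lem:KK}
Let $g_0=|d\zeta|^2+g_F$ be a product metric on $\C\times F$. Let $h$ be a symmetric two-tensor that is independent of $\zeta$ and has only mixed components. For a constant vector $e$ on $\C$, put $\beta_e=h(e,-)\in\Omega^1(F)$. Then the Ricci tensor of $g_0e^{\eps h}$ satisfies, for $v\in TF$,
\begin{align*}
\Ric(v,v)&=\Ric_F(v,v)+O(\eps),\\
\Ric(e,v)&=\tfrac{\eps}{2}(d^*d\beta_e)(v)+O(\eps^2),\\
\Ric(e,e)&=\eps^2\left(\tfrac12|d\beta_e|^2-\tfrac14\Delta|\beta_e|^2\right)+O(\eps^3).
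\end{align*}
\end{lemma}

\begin{proof}
The first line is clear. The field $e$ is Killing for the deformed metric, so
\[
\Ric(e,-)=\tfrac12d^*de^\flat,\qquad \Ric(e,e)=\tfrac12|de^\flat|^2-\tfrac12\Delta|e|^2 .
\]
Substitute $de^\flat=\eps\,d\beta_e+O(\eps^2)$ and $|e|^2=|e|_{g_0}^2+\frac12\eps^2|\beta_e|^2+O(\eps^3)$.
\end{proof}

\section{Rigidity in dimension four}\label{sec:four}

In this section $(X,\omega,J,g)$ is a closed almost K\"ahler four-manifold with $\Ric_g\geq0$, and $U=\{\nabla J\neq0\}$.

\subsection{The sign of $c_1^2$}
The skew endomorphisms anticommuting with $J$ form a complex line, and each is a multiple of an isometry. By \eqref{eq:classical}, the kernel of $v\mapsto\nabla_vJ$ is a complex line field $\cD$ on $U$. Put $\xi=\cD^\perp$. Then
\[
\sum_i|(\nabla_{e_i}J)v|^2=\tfrac14|\nabla J|^2|v|^2,\qquad
|\nabla_vJ|^2=\tfrac12|\nabla J|^2|v_\xi|^2,
\]
and therefore
\begin{equation}\label{eq:q4}
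q(v)=\tfrac18|\nabla J|^2|v_{\cD}|^2\geq0 .
\end{equation}

\begin{lemma}\label{lem:square}
We have $c_1^2\geq0$. If $c_1^2=0$, then $\rho$ has type $(1,1)$, and on $U$ we have $\ker\rho=\xi$ and $\Ric(\xi,-)=0$.
\end{lemma}

\begin{proof}
Let $\rho'$ and $\rho''$ be the invariant and anti-invariant parts of $\rho$. The form $\rho''$ is self-dual, so $\rho^2=(\rho')^2+|\rho''|^2\,d\!\Vol$. By \eqref{eq:q} and \eqref{eq:q4}, $\rho'\geq0$. Both terms are thus nonnegative.

If $c_1^2=0$, then $\rho''=0$ and $\rho'$ is everywhere degenerate. On $U$, its kernel is a nonzero complex subspace on which both $q$ and $\Ric'$ vanish, so it equals $\xi$. As $\Ric\geq0$ and $\xi$ is $J$-invariant, $\Ric(\xi,-)=0$.
\end{proof}

Integrating $\rho\wedge\rho$ is a classical device in this subject \cite{Sek,Dra95}, and we claim no novelty for the inequality. The real issue is the equality case.

\subsection{The equality case}
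We shall reverse the sign of $\omega$ on $\cD$. Such opposite almost K\"ahler structures were used in \cite{AD00,ADM} for metrics with $J$-invariant Ricci tensor. Here the anti-invariant part of $\Ric$ need not vanish, and we must control it in order to pass across the zeros of $\nabla J$.

\begin{proposition}\label{prop:opposite}
If $c_1^2=0$ and $J$ is not integrable, then $X$ has a symplectic form inducing the opposite orientation.
\end{proposition}

\begin{proof}
Extend $g$ complex bilinearly and let $K=\Lambda^{2,0}$. Define a $K$-valued one-form $\alpha$ by
\[
\alpha(u)(Z,W)=g(\nabla_uZ,W)=\tfrac1{2i}\,g((\nabla_uJ)Z,W),\qquad Z,W\in T^{1,0}X.
\]
It has type $(1,0)$ by \eqref{eq:classical}. Its zero set is $X\setminus U$, and on $U$ it annihilates $\cD$.

With respect to $T^{1,0}X\oplus T^{0,1}X$, the diagonal part of $\nabla$ is $D$ and the off-diagonal part is given by $\alpha$. The off-diagonal part of $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ is therefore given by $d^D\alpha$. On $U$, take local unit vectors $Z_1\in\xi^{1,0}$ and $Z_2\in\cD^{1,0}$, and set
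\[
B_{jk}:=g(R(\bar Z_k,Z_j)Z_1,Z_2)=(d^D\alpha)(\bar Z_k,Z_j)(Z_1,Z_2).
\]
The symmetries of $R$ give
\[
\Ric(u,v)=\sum_k\big(g(R(\bar Z_k,u)v,Z_k)+g(R(\bar Z_k,v)u,Z_k)\big).
\]
In particular,
\[
\Ric(Z_1,Z_1)=2B_{12},\qquad \Ric(Z_1,Z_2)=B_{22}-B_{11}.
\]
Also, $\rho(Z_1,Z_2)=\mathcal R(\omega)(Z_1,Z_2)$ is a nonzero constant multiple of $B_{11}+B_{22}$. Lemma~\ref{lem:square} now yields
\begin{equation}\label{eq:B}
B_{11}=B_{12}=B_{22}=0.
\end{equation}

\emph{Step 1: an opposite symplectic form on $U$.}
Trivialize $K$ by the frame, so that $\alpha=a\,g(-,\bar Z_1)$ with $a$ nowhere zero. For sections $u,v$ of $\ker\alpha=\operatorname{span}(Z_2,\bar Z_1,\bar Z_2)$ we have
\begin{equation}\label{eq:bracket}
(d^D\alpha)(u,v)=-a\,g([u,v],\bar Z_1).
\end{equation}
Since $B_{22}=0$, the purely imaginary field $[\bar Z_2,Z_2]$ has no $Z_1$-component, and hence no $\bar Z_1$-component. So $\cD$ is integrable. The field $\xi$ is integrable too, being the kernel of the closed form $\rho$.

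Write $\omega=\omega_\xi+\omega_{\cD}$ and bigrade forms by $TU=\xi\oplus\cD$. As both summands are integrable, $d\omega_\xi$ has bidegree $(2,1)$ and $d\omega_{\cD}$ has bidegree $(1,2)$. Their sum is zero, so both vanish. Thus
\[
\bar\omega:=\omega_\xi-\omega_{\cD}
\]
is a closed anti-self-dual form on $U$ with $|\bar\omega|^2=2$.

\emph{Step 2: the complement of $U$ is small.}
The form $\bar\omega$ is harmonic and has constant length. The Weitzenb\"ock formula therefore bounds $|\nabla\bar\omega|^2$ pointwise by a multiple of $|R|$, which is bounded because $X$ is closed. Hence $\omega_\xi=\frac12(\omega+\bar\omega)$ has bounded covariant derivative on $U$, and so does the orthogonal projection $P$ onto $\xi$.

Since $g(\bar Z_1,\bar Z_1)=0$ and $PZ_2=0$, equation \eqref{eq:bracket} gives
\[
B_{21}=-a\,g(\nabla_{\bar Z_1}Z_2,\bar Z_1)=a\,g\big((\nabla_{\bar Z_1}P)Z_2,\bar Z_1\big).
\]
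Together with \eqref{eq:B}, this shows that $|(d^D\alpha)^{1,1}|\leq M|\alpha|$ on $U$. Regard $\alpha$ as a section of $\Lambda^{1,0}\otimes K$. The torsion of $D$ is bounded, so
\[
|D^{0,1}\alpha|\leq M|\alpha|
\]
on $U$. This holds on $\overline U$ by continuity, and trivially on $X\setminus\overline U$. By Lemma~\ref{lem:zeros}, the compact set $X\setminus U$ has three-dimensional Hausdorff measure zero.

\emph{Step 3: extension.}
Cover $X\setminus U$ by finitely many balls with $\sum r_i^3$ arbitrarily small. This produces cutoffs $0\leq\chi_j\leq1$, compactly supported in $U$, with $\chi_j\to1$ in $L^1$ and $\int|d\chi_j|\to0$. Since $\bar\omega$ is bounded and closed on $U$, it is closed as a current on $X$. Being anti-self-dual, it is weakly harmonic, so it extends smoothly to $X$. By density of $U$, the extension has $|\bar\omega|^2=2$ everywhere. It is therefore symplectic for the opposite orientation.
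\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $J$ is not integrable. By \cite[Theorem 2]{NNP}, $X$ is diffeomorphic to a rational surface, so it has a metric of positive scalar curvature. By the theorems of Taubes \cite{Tau} and Witten \cite{Wit}, a closed symplectic four-manifold with such a metric has $b^+=1$. Thus $b^+=1$ and $c_1^2=9-b^-$, and Lemma~\ref{lem:square} gives $b^-\leq9$. If $b^-=9$, Proposition~\ref{prop:opposite} produces a symplectic form whose orientation has $b^+=9$, contradicting the same theorems. So $b^-\leq8$, and $X$ is diffeomorphic to a del Pezzo surface.

Finally, every symplectic form on such a manifold is diffeomorphic to a K\"ahler form on a del Pezzo surface. Indeed, after a diffeomorphism its canonical class is the standard one and its class lies in the K\"ahler cone \cite{LL}, and cohomologous symplectic forms on a rational surface are diffeomorphic \cite{McD,Sal}.
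\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
A small non-integrable perturbation of $J$ shows that (i) implies (ii), as in \cite[Remark 3]{NNP}. Theorem~\ref{thm:four} shows that (ii) implies (iii). Given (iii), Yau's theorem provides a K\"ahler form with $\Ric>0$ in the class $[\omega]$. It is isotopic to $\omega$ by Moser's theorem, which gives (i) with a K\"ahler metric. The last assertion follows.
\end{proof}

\section{Small resolutions of Fano threefolds}\label{sec:six}

Let $(X,\omega,J_0,g_0)$ be a closed K\"ahler threefold. Let $C\subset X$ be a finite disjoint union of smooth rational curves with normal bundle $N\cong\cO(-1)^{\oplus2}$, and let $r$ be the distance to $C$. Extend $TC$ to a smooth complex line field near $C$, and write $v=v^\top+v^\perp$ for the resulting orthogonal decomposition.

\begin{proposition}\label{prop:perturb}
Suppose that $\Ric_{g_0}>0$ on $X\setminus C$ and that, near $C$,
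\begin{equation}\label{eq:MB}
\Ric_{g_0}(v,v)\geq c\left(|v^\perp|^2+r^2|v^\top|^2\right).
\end{equation}
Then there is an anti-invariant symmetric two-tensor $h$ such that $g_0e^{\eps h}$ has positive Ricci curvature for all small $\eps>0$.
\end{proposition}

\begin{proof}
Any anti-invariant $h$ is trace-free, so by \cite[Theorem 1.174]{Besse},
\[
\Ric_{g_0e^{\eps h}}=\Ric_{g_0}+\eps Lh+\eps^2Q(h)+O(\eps^3),\qquad
Lh=\tfrac12\Delta_Lh-\delta^*\delta h,
\]
where $\Delta_L$ is the Lichnerowicz Laplacian. We will make $Q(h)$ positive on $TC$ and arrange that \eqref{eq:MB} absorbs $Lh$.

Take $h=\re H$, with $H$ a smooth symmetric tensor of type $(2,0)$. Since $g_0$ is K\"ahler, $\Delta_L$ preserves this type. Identify a neighborhood of $C$ with part of $N$ by the exponential map. Use unitary fiber coordinates $z_1,z_2$ and a unit $(1,0)$-covector $dw$ along $C$. If $H=O(r^k)$, its leading term has the form
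\[
\sum H_{ij}\,dz_i\,dz_j+2\sum H_i\,dz_i\,dw+H_0\,dw^2,
\]
with coefficients homogeneous of degree $k$ in $z,\bar z$. Tangential derivatives do not lower the order of vanishing. Up to nonzero constants, the degree $k-1$ part of $\delta H$ therefore has components $\sum_i\partial_{\bar z_i}H_{ij}$ and $\sum_i\partial_{\bar z_i}H_i$. The degree $k-2$ part of $\Delta_LH$ comes from applying the fiber Laplacian $\Delta_z$ to each coefficient.

Start with a tensor that vanishes on $C$ and has linear term
\begin{equation}\label{eq:linear}
\sigma\,(z_1\,dz_2-z_2\,dz_1)\,dw,
\end{equation}
where $\sigma$ is a nowhere zero section of the trivial bundle $\Lambda^2N^*\otimes T^*C$. Then $\delta H=O(r)$.

On quadratic terms, the map
\[
(H_{ij},H_i,H_0)\longmapsto
\Big(\sum_i\partial_{\bar z_i}H_{ij},\ \sum_i\partial_{\bar z_i}H_i,\ \Delta_zH_1,\ \Delta_zH_2,\ \Delta_zH_0\Big)
\]
is onto, where the divergences range over linear polynomials and the Laplacians over constants. To see this, prescribe the divergences using $H_{11}$, $H_{22}$ and $H_1$. Then add multiples of $|z_2|^2$, $|z_1|^2$ and $|z|^2$ to $H_1$, $H_2$ and $H_0$ respectively. This adjusts the Laplacians without changing the divergences.

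A surjective bundle map has a smooth right inverse. So we can add a quadratic term after which $\delta H=O(r^2)$ and the mixed and tangential components of $\Delta_LH$ vanish on $C$. Adding a cubic term to $H_0$ preserves these properties and removes the linear part of the tangential component. Extend $H$ to $X$ by a cutoff.

Now $\delta^*\delta h=O(r)$, and its tangential component is $O(r^2)$. Thus the mixed components of $Lh$ are $O(r)$ and its tangential components are $O(r^2)$, which gives
\begin{equation}\label{eq:Lh}
|Lh(v,v)|\leq M\left(|v^\perp|^2+r^2|v^\top|^2\right).
\end{equation}

At a zero of $h$, the tensor $Q(h)$ is a universal quadratic expression in $\nabla h$. Along $C$ it can therefore be computed from \eqref{eq:linear} on flat $\C\times\C^2$, with $\sigma$ constant. In this model, for $e\neq0$, the form $\beta_e$ is linear and $\nabla\beta_e$ is skew and nonzero. Lemma~\ref{lem:KK} gives
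\[
Q(h)(e,e)=\tfrac12|d\beta_e|^2-\tfrac14\Delta|\beta_e|^2=\tfrac12|\nabla\beta_e|^2>0.
\]
By continuity, $Q(h)(v,v)\geq c|v^\top|^2-M|v^\perp|^2$ on a fixed neighborhood of $C$. With \eqref{eq:MB} and \eqref{eq:Lh}, this yields there
\[
\Ric_{g_0e^{\eps h}}(v,v)\geq c\left(|v^\perp|^2+(r^2+\eps^2)|v^\top|^2\right)
\]
for small $\eps$. Outside that neighborhood, $\Ric_{g_0}$ is uniformly positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $\pi\colon X\to Y$ be the resolution and $C$ its exceptional set. Embed $Y$ by a multiple of $-K_Y$. Since $K_X=\pi^*K_Y$, a positive multiple of the pulled back Fubini--Study form represents $2\pi c_1(X)$. By Yau's theorem, it is the Ricci form of a K\"ahler metric $g_0$ in the given K\"ahler class.

This form is positive off $C$. Each component of $C$ is covered by two charts, with $|w|<2$, in which
\[
\pi(w,z_1,z_2)=(z_1,z_2,wz_1,wz_2)\in\C^4 .
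\]
There $\Ric_{g_0}$ is comparable to $|dz|^2+|w\,dz+z\,dw|^2$, hence to $|dz|^2+|z|^2|dw|^2$. So \eqref{eq:MB} holds, and Proposition~\ref{prop:perturb} together with Moser's theorem proves the first assertion.

Let $X$ be the blowup of $\CP^3$ at $k$ general points, $2\leq k\leq7$. It is classical that $X$ is a small resolution of a nodal del Pezzo threefold \cite{Pro}. The exceptional curves are the proper transforms of the lines through two of the points and the twisted cubics through six. This $X$ is spin and has $b_2=k+1\geq3$, and both properties are homotopy invariant. A spin Fano threefold has even index, and the only one with $b_2\geq3$ is $(\CP^1)^3$ \cite[Chapter 3]{IP}. On $(\CP^1)^3$ the cube of every integral degree two class is divisible by $6$, whereas the hyperplane class of $X$ has cube $1$.
\end{proof}

\section{Spheres of negative Chern number}\label{sec:ten}

For Theorem~\ref{thm:ten} we need a gain in Ricci curvature of a definite size. We obtain it by giving the fibers a long conical region, across which the perturbation dies out slowly.

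\subsection{The fiber}
On $\C^4$ put $t=\log|z|^2$. We describe a radial K\"ahler form $\omega_F=\frac i2\partial\bar\partial f(t)$ by its momentum profile \cite{HS}:
\[
x=f'(t),\qquad f''(t)=\varphi(x)=x\kappa(x),\qquad \kappa=1-y.
\]
A smooth function $y(x)<1$ with $y(0)=0$ gives a metric that is smooth at the origin. If $\varphi$ has its first positive zero at $x=R$, with $\varphi'(R)=-1$, the metric extends to $\CP^4$.

A dot denotes $x\,d/dx$, so $d/dt=\kappa\,x\,d/dx$. Put
\[
\nu=4-\tfrac{d}{dt}\log(x^3\varphi)=4y+\dot y .
\]
The Ricci form is $i\partial\bar\partial(4t-\log(x^3\varphi))$. So $\Ric_F$ has eigenvalue $2\,d\nu/dx$ on the complex radial line and $2\nu/x$ on its complement. The radial volume element is a constant times $x^3\varphi\,dt$. On radial functions $\Delta u=4x^{-3}(x^3\varphi\,u_x)_x$, and in particular $\Delta x=4(4-\nu)$.

For a real radial function $\chi$ and a constant $\theta$, set
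\[
\vartheta=z_1dz_2-z_2dz_1+z_3dz_4-z_4dz_3,\qquad \beta=\re(e^{i\theta}\chi\vartheta),
\]
and
\[
G=\tfrac12|d\beta|^2-\tfrac14\Delta|\beta|^2-\frac{x}{8\nu}|d^*d\beta|^2 .
\]

\begin{lemma}\label{lem:fiber}
There are a radial K\"ahler metric on $F=\CP^4$ with $\Ric_F>0$ and a smooth radial function $\chi$, compactly supported in $\C^4$, such that $2(\nu-2)+G>0$ on $F$ for every $\theta$. Moreover, $d^*d\beta$ annihilates the complex radial line.
\end{lemma}

\begin{proof}
\emph{Step 1: formulas.}
The form $\vartheta$ is $Sp(2)$-invariant, so we may compute at $z=(|z|,0,0,0)$. A unitary coframe there is $\eta_1=\sqrt\varphi\,dz_1/|z|$ and $\eta_j=\sqrt x\,dz_j/|z|$ for $j>1$. We have
\[
d(\chi\vartheta)=\frac{e^t}{\sqrt{x\varphi}}\big((2\chi+\chi_t)\eta_1+\chi_t\bar\eta_1\big)\wedge\eta_2+\frac{2e^t\chi}{x}\,\eta_3\wedge\eta_4 .
\]
Hence
\begin{equation}\label{eq:norms}
|\beta|^2=\frac{e^{2t}\chi^2}{x},\qquad
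\tfrac12|d\beta|^2=\frac{e^{2t}}{x\varphi}\big((2\chi+\chi_t)^2+\chi_t^2\big)+\frac{4e^{2t}\chi^2}{x^2}.
\end{equation}

The $Sp(2)$-invariant one-forms of weight two under $z\mapsto e^{is}z$ are the radial multiples of $\vartheta$. So $d^*d(\chi\vartheta)$ is such a multiple, and its coefficient is real by the symmetry $z\mapsto\bar z$. This proves the last assertion. To find the coefficient, note from \eqref{eq:norms} that
\[
|d\beta|^2x^3\varphi=4e^{2t}x^2\chi_t^2+(4e^{2t}x^2\chi^2)_t,\qquad
|\beta|^2x^3\varphi=e^{2t}x^2\varphi\,\chi^2 .
\]
Taking the first variation of $\int|d\beta|^2$ gives
\begin{equation}\label{eq:dstar}
d^*d(\chi\vartheta)=-\frac4\varphi\big(\chi_{tt}+(2+2\kappa)\chi_t\big)\vartheta .
\end{equation}

Write $\chi=p(x)\,xe^{-t}$ and denote the resulting $G$ by $G[p]$. For $p=1$ we have $\chi_t=-y\chi$. With $m=y^2/\kappa$, equations \eqref{eq:norms} and \eqref{eq:dstar} become
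\[
|\beta|^2=x,\qquad \tfrac12|d\beta|^2=8+2m,\qquad d^*d\beta=\frac{4(\nu+m)}{x}\,\beta .
\]
Therefore
\begin{equation}\label{eq:G1}
G[1]=4+2m+\nu-\frac{2(\nu+m)^2}{\nu}=4-\nu-2m-\frac{2m^2}{\nu}.
\end{equation}

\emph{Step 2: a noncompact model.}
Take $y=y_\infty:=0.51\,x/(1+x)$ on $[0,\infty)$. Then $\nu=5y-y^2/0.51$ has positive derivative and increases from $0$ to $2.04$. Also $m<0.54$ and $m^2/\nu\leq y^3/(4\kappa^2)<0.14$. By \eqref{eq:G1}, $G[1]>\frac12$.

For general $p$, put $E=|\dot p|+|\ddot p|$. Since $\kappa^{\pm1}$ and $\dot\kappa$ are bounded, \eqref{eq:norms} and \eqref{eq:dstar} give
\[
\big|G[p]-p^2G[1]\big|\leq M\left(|p|E+E^2/\nu\right)
\]
with $M$ independent of $x$ and $p$. For $p_0=(1+x)^{-\gamma}$ with $0<\gamma<1$, we have $E\leq M\gamma\nu p_0$. Fix $\gamma$ so small that $G[p_0]\geq\frac14p_0^2$.

Choose $x_0$ with $\nu(x_0)\geq2.02$, and then $\tau$ with $\tau^2G[p_0]>4$ on $[0,x_0]$. Let $\psi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $p=\tau p_0\,\psi(x/T)$ with $T>x_0$. Then $2(\nu-2)+G[p]>0$ on $[0,T]$. On $[T,\infty)$ we have
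\[
2(\nu-2)+G[p]\geq0.04-M\tau^2T^{-2\gamma}.
\]
Fix $T$ so large that this is positive.

\emph{Step 3: closing up.}
For large $R$, consider on $[0,R]$ the profile
\[
y_R=y_\infty+a(x/R)^2+b(x/R)^3,
\]
where $a,b$ are determined by $y_R(R)=\dot y_R(R)=1$. These conditions say that $\varphi(R)=0$ and $\varphi'(R)=-1$. As $R\to\infty$, $(a,b)\to(0.47,0.02)$, so $a,b>0$. Thus $y_R$ is increasing and defines a metric on $\CP^4$, with
\[
\nu_R=\nu_\infty+6a(x/R)^2+7b(x/R)^3 .
\]
Both $\nu_R/x$ and $d\nu_R/dx$ are positive, so $\Ric_F>0$.

Keep the same function $p$. On $[0,2T]$, $y_R\to y_\infty$ smoothly, so the strict inequality of Step 2 persists for large $R$. On $[2T,R]$ we have $G=0$ and $\nu_R>2$.
\end{proof}

\subsection{The total space}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Let $w$ be an affine coordinate on $\CP^1$ and let $z$ be the standard fiber coordinates on $\cO(-1)^{\oplus4}$. Now put $t=\log|z|^2+\log(1+|w|^2)$. With $f$ and $\chi$ from Lemma~\ref{lem:fiber}, the Calabi ansatz
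\[
\omega_\eps=\tfrac i2\partial\bar\partial\big(\eps^{-2}\log(1+|w|^2)+f(t)\big)
\]
defines a K\"ahler metric $g_\eps$ on $X$. Set
\[
h=\chi(t)\,\re(\vartheta\otimes dw+dw\otimes\vartheta).
\]
The group $SU(2)$ acts by $(w,z)\mapsto\big(\frac{a_1w+a_2}{a_3w+a_4},(a_3w+a_4)z\big)$. This multiplies $\vartheta$ by $(a_3w+a_4)^2$ and $dw$ by its inverse. So $h$ is a globally defined anti-invariant tensor, and both $h$ and $g_\eps$ are $SU(2)$-invariant.

Let $g=g_\eps e^h$, where $h$ is made an endomorphism using $g_\eps$. This metric is compatible with $\omega_\eps$. Since $h$ vanishes on $C$, that curve remains holomorphic. By invariance, it suffices to prove $\Ric_g>0$ along the fiber $w=0$.

Use the coordinate $\zeta=w/\eps$. The volume form of $g_\eps$ has density proportional to $(\eps^{-2}+x)x^3\varphi\,e^{-4t}(1+|w|^2)^2$. So for a constant vector $e$ in the $\zeta$-plane, at $\zeta=0$,
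\[
\Ric_{g_\eps}(e,e)=2\eps^2(\nu-2)|e|^2+O(\eps^4).
\]
On $\{|\zeta|<1\}\times F$ we have, with all derivatives,
\[
g_\eps=g_0+O(\eps^2),\qquad h=\eps h_0+O(\eps^3).
\]
Here $g_0=|d\zeta|^2+g_F$, and $h_0$ is as in Lemma~\ref{lem:KK} with $\beta_e=\re(d\zeta(e)\chi\vartheta)$. The change of Ricci tensor caused by $h$ is a smooth function of the two-jets of the metric and of $h$, and it vanishes when $h=0$. Hence
\[
\Ric_g-\Ric_{g_\eps}=\Ric_{g_0e^{\eps h_0}}-\Ric_{g_0}+O(\eps^3).
\]

By Lemma~\ref{lem:KK}, as $\eps\to0$ the quadratic forms $(v,e)\mapsto\Ric_g(v+e/\eps,\,v+e/\eps)$ converge uniformly on $F$ to
\[
\Ric_F(v,v)+(d^*d\beta_e)(v)+2(\nu-2)|e|^2+\tfrac12|d\beta_e|^2-\tfrac14\Delta|\beta_e|^2 .
\]
This is positive for $e=0$ and $v\neq0$. The form $d^*d\beta_e$ lies in the eigenspace of $\Ric_F$ with eigenvalue $2\nu/x$. So for $|e|=1$ the minimum over $v$ equals $2(\nu-2)+G$, which is positive by Lemma~\ref{lem:fiber}. The limit is thus positive definite on the compact fiber, and $\Ric_g>0$ for small $\eps$.
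\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
For the first assertion, let $X$ be the blowup of $\CP^3$ at two points and $C$ the proper transform of the line through them, so that $c_1\cdot[C]=0$. For the second, let $X$ and $C$ be as in Theorem~\ref{thm:ten}. In either case, let $Z$ be the projective space of complex dimension $n-\dim_\C X$. By Theorems~\ref{thm:six} and~\ref{thm:ten}, $X\times Z$ has a product almost K\"ahler metric with $\Ric>0$.

For the standard complex structure, $C$ has normal bundle a sum of copies of $\cO(-1)$. It is the only curve on which a certain nef divisor has degree zero: $-K_X$ in the first case, and the divisor at infinity in the second. So the genus zero stable maps to $X\times Z$ in class $[C]$ are exactly the curves $C\times\{\mathrm{pt}\}$, and they are regular. Choose $a\in H^2(X)$ with $a\cdot[C]=1$. The one-point Gromov--Witten invariant of $[C]$ with insertion $a\times\mathrm{PD}[\mathrm{pt}]$ then equals $1$.

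Gromov--Witten invariants are unchanged under symplectic deformation \cite{FO,LT}. Every K\"ahler manifold symplectic deformation equivalent to $X\times Z$ therefore contains a nonzero effective curve of Chern number $0$ in the first case, and $-2$ in the second. These exclude $\Ric>0$ and $\Ric\geq0$ respectively.
\end{proof}

\end{document}
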